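\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumitem,geometry,hyperref}

\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\dtd}{dtd}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\gen}[1]{\langle #1\rangle}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
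\numberwithin{equation}{section}

\begin{document}

\title[Adequate predimensions]{Adequate Predimensions for Period Maps and Ordinary Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aslanyan proved that the Ax-Schanuel inequality for the $j$-function is strongly adequate: the corresponding reduct of a differentially closed field is the limit of a Hrushovski construction. We extend this to all admissible mixed period maps, in particular to all mixed Shimura varieties, with or without derivatives, and axiomatise the reducts. We then ask whether every differential equation has an adequate predimension. For equations of any order, taken with their derivatives, we show that there is only one normalised candidate and that it is strongly adequate exactly when it is submodular. In order one we list the equations for which it is. For instance, $x\,dy/dx=\lambda y$ has a strongly adequate normalised predimension if and only if $\lambda$ is transcendental or has degree at most two over $\Q$.
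\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An Ax-Schanuel theorem bounds from below the transcendence degree of a tuple of solutions of a differential equation. Such a bound can be read as the non-negativity of a predimension in the sense of Hrushovski \cite{Hru}, and Zilber called it \emph{adequate} when it is the only constraint on the solutions. Aslanyan \cite{Asl} made this precise. Take the countable saturated differentially closed field, and keep only the field structure and the solution set of the equation. The inequality is \emph{strongly adequate} if this reduct is the structure that Hrushovski's amalgamation produces from the predimension.

Strong adequacy is known for the exponential equations of semiabelian varieties \cite{Kir}, and linear equations with constant coefficients are treated in \cite{Asl-lin}. The main theorem of \cite{Asl}, completed by the work of Aslanyan, Eterovi\'c and Kirby \cite{AEK}, establishes it for the $j$-function. Ax-Schanuel itself is now known far more widely: for Shimura varieties \cite{MPT}, for mixed period maps \cite{GK,Chiu}, and with derivatives \cite{BCFN,Chiu,BT}. Both \cite{AEK} and \cite{BCFN} anticipate existential closedness theorems beyond the modular case. Our first result proves adequacy throughout this Hodge-theoretic range.

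\begin{theorem}\label{thm-period}
Let $\mathcal S$ be a closed family of period varieties and let $r\geq 0$. The Ax-Schanuel inequality for $\mathcal S$ at level $r$ is strongly adequate. The theory of the corresponding reduct is axiomatised by the functional equations, Ax-Schanuel, existential closedness for transverse varieties, and non-triviality.
\end{theorem}

A period variety is the closure of the image of an admissible mixed period map. Each one belongs to a closed family, and the connected mixed Shimura varieties form such a family. At level $0$ the reduct sees only the period map. At a large level it sees all periods, hence all derivatives. For modular curves, up to finite covers, the levels $0,1,2$ correspond to $(z,j)$, $(z,j,j')$ and $(z,j,j',j'')$; the first and last are the cases of \cite{Asl}. Our proof needs no Zilber-Pink type statement. It also corrects the existential closedness scheme for $j$ with derivatives (Remark \ref{rem-EC}).

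One would like Theorem \ref{thm-period} to hold for every differential equation, and \cite[Question 1.1]{Asl} asks which equations have an adequate predimension. An equation $F(x,y,dy/dx,\ldots,d^my/dx^m)=0$ with constant coefficients, taken together with its derivatives, is a foliation. To any family of foliations, with solution sets $E$, we attach a function $\delta_E$. Its value on a field $A$ is the dimension of the space of derivations of $A$ which respect $E$. Call a predimension \emph{normalised} if it takes the value $n$ on $n$ differentially independent elements. All the predimensions mentioned above are normalised.

\begin{theorem}\label{thm-criterion}
A countable family of foliations has a strongly adequate normalised predimension if and only if $\delta_E$ is submodular. In that case $\delta_E$ is the only one.
\end{theorem}

In order one we decide when this happens. The types below are defined in \S\ref{sec-types}; they are taken up to algebraic changes of both variables.

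\begin{theorem}\label{thm-order-one}
An equation of order one has a strongly adequate normalised predimension if and only if one of the following holds:
\begin{enumerate}
\item it is algebraically integrable;
\item it is neither of closed type nor of Riccati type;
\item it is of group type and is not exceptional.
\end{enumerate}
\end{theorem}

So the unrestricted extension of Theorem \ref{thm-period} is false. The equation $dy/dx=y^2+x$ is a counterexample. The answer can even depend on arithmetic: $x\,dy/dx=\sqrt2\,y$ has a strongly adequate normalised predimension, while $x\,dy/dx=\sqrt[3]2\,y$ has none. In higher order we have the criterion but no explicit list, and we treat reducts which omit derivatives only for period maps.

The use of differential forms goes back to Ax \cite{Ax} and Kirby \cite{Kir}. Proposition \ref{prop-indep} builds on ideas of Cerveau \cite{Cer}, Barbosa and Pereira \cite{BP}, and Cousin and Pereira \cite{CP}. Other debts are noted where they occur.

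\subsection*{Outline of the paper}
Section \ref{sec-fol} recalls the definitions and proves Theorem \ref{thm-criterion}. Section \ref{sec-one} proves Theorem \ref{thm-order-one}. Section \ref{sec-period} proves Theorem \ref{thm-period}; from the earlier sections it uses only \S\ref{sec-predim}.

\subsection*{Notation and conventions}
\begin{itemize}[leftmargin=0.5cm]
\item We fix a countable algebraically closed field $k$ of characteristic $0$, whose elements are named in every language. We let $(K,D)$ be the countable saturated differentially closed field with $Dk=0$, and $C$ its field of constants.
\item We write $\gen X=C(X)^{\alg}$. The letters $A,B$ denote algebraically closed fields of finite transcendence degree over $C$, and $AB=\gen{A\cup B}$. Fields are \emph{free} over a subfield if they are algebraically independent over it. We write $\td$ for transcendence degree (over $C$ by default), $\dtd$ for differential transcendence degree, and $\Loc$ for the algebraic locus.
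\item For $A\subseteq K$ we regard $\Omega_A=\Omega_{A/C}$ as a subset of $\Omega_K$. Thus $b\in A$ if and only if $db\in K\Omega_A$.
\end{itemize}
We use three standard facts (see \cite{Kol} for the first two).
\begin{itemize}[leftmargin=1.1cm]
\item[D1] Let a field $L$ carry a set of derivations with constants $L_0$. A stable subfield $L'$ is linearly disjoint from $L_0$ over $L'\cap L_0$. If $L_1$ is free from $L$ over $L_0$ and the derivations are extended by zero on $L_1$, then the constants of $LL_1$ are $L_1$.
\item[D2] If $t\in K\setminus C$ then $k[t]^n$ is Kolchin dense in $K^n$.
\item[D3] Let $F\subseteq F'$ be differential fields, each algebraic over a finitely generated differential extension of $k$. Every embedding of $F$ in $K$ extends to $F'$.
\end{itemize}

\section{Predimensions and foliations}\label{sec-fol}

\subsection{Predimensions and adequacy}\label{sec-predim}

Let $\mathcal K$ be a reduct of $K$ consisting of the field structure, a predicate for $C$ and countably many further relations. Let $\mathfrak C$ be the class of structures isomorphic over $C$ to some $A\subseteq K$ with its induced structure. Embeddings of members of $\mathfrak C$ fix $C$ pointwise.

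\begin{definition}
A \emph{predimension} is a map $\delta:\mathfrak C\to\mathbb N$ with $\delta(C)=0$ which is invariant under all isomorphisms, whether or not they fix $C$ pointwise, and is \emph{submodular}:
\[\delta(AB)+\delta(A\cap B)\leq\delta(A)+\delta(B).\]
We call $A$ \emph{strong} in an extension $U$, written $A\leq U$, if $\delta(B)\geq\delta(A)$ whenever $A\subseteq B\subseteq U$. We call $U$ \emph{rich} if, for all $A\leq B$, every strong embedding of $A$ in $U$ extends to a strong embedding of $B$. The predimension is \emph{strongly adequate} if $\mathcal K$ is rich.
\end{definition}

If $\mathcal K$ is rich, then every member of $\mathfrak C$ embeds strongly in it, $\mathfrak C$ has strong amalgamation, and isomorphisms over $C$ between strong substructures extend to automorphisms. So richness says exactly that $\mathcal K$ is the strong Fra\"iss\'e limit of $\mathfrak C$. We omit the auxiliary hypotheses on definability and on a subclass of full structures listed in \cite[\S2.2]{Asl}. As noted there, they are not needed to define adequacy.

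For a tuple $x$ in $U$ put $\rk_\delta(x)=\min\{\delta(B):x\subseteq B\subseteq U\}$. A field attaining the minimum is strong in $U$. If $\delta(\gen b)\leq1$ for all elements $b$, then $\rk_\delta$ is the rank function of a pregeometry \cite[\S2.1]{Asl}. We call its independent sets \emph{$\delta$-independent}.

\subsection{The function attached to a foliation}

A \emph{foliation} is a smooth $k$-variety $X$ with a subbundle $N\subseteq\Omega_X$ such that $dN\subseteq N\wedge\Omega_X$. A point $a\in X(K)$ is an \emph{$E$-point} if $D$ kills $a^*N$. For an equation $F(x,y_0,\ldots,y_m)=0$, take for $X$ the locus $F=0\neq\partial F/\partial y_m$, and let $N$ be spanned by the forms $dy_i-y_{i+1}dx$ with $i<m$.

Fix countably many foliations, and let $\mathcal K$ have predicates for their $E$-points. Let $\Lambda(A)\subseteq\Omega_A$ be the sum of the spaces $a^*N$ over all $E$-points $a$ in $A$, and define $\Lambda(K)$ likewise. Put
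\[\delta_E(A)=\td A-\dim_A\Lambda(A).\]
The annihilator $\Theta(A)$ of $\Lambda(A)$ is a space of derivations of dimension $\delta_E(A)$, closed under brackets. Its field of constants is $C$, since $D|_A$ is a $K$-linear combination of its elements. A tuple in $K$ is \emph{$\Lambda$-independent} if its differentials are linearly independent modulo $\Lambda(K)$. Such a tuple in $A$ has length at most $\delta_E(A)$.

Given $A\subseteq B$, choose $u_1,\ldots,u_n\in B$ whose differentials form a basis of $\Omega_B/\Lambda(B)$, so that $u_1,\ldots,u_s$ lie in $A$ and their differentials span the image of $\Omega_A$. Let $\partial_1,\ldots,\partial_n$ be the dual basis of $\Theta(B)$, and put $A^*=\bigcap_{i>s}\ker\partial_i$. We call these \emph{adapted coordinates}. The $\partial_i$ commute, because their brackets lie in $\Theta(B)$ and kill every $u_j$. So $A^*$ is stable under them. Moreover
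\[n=\delta_E(B),\qquad s\leq\delta_E(A),\qquad A\subseteq A^*.\]
If $B\subseteq K$, then $D|_B=\sum_i(Du_i)\partial_i$.

\begin{lemma}\label{lem-diffalg}
If $db\in\Lambda(K)+K\Omega_A$, then $b$ is differentially algebraic over $A$. In particular, differentially independent tuples are $\Lambda$-independent, $\dtd A\leq\delta_E(A)$, and $\delta_E$ is normalised.
\end{lemma}
\begin{proof}
Choose $B\supseteq\gen{A,b}$ with $db\in\Lambda(B)+B\Omega_A$, and take adapted coordinates. Then $b\in A^*$, and $D=\sum_{i\leq s}(Du_i)\partial_i$ on $A^*$. Let $F$ be the differential field generated by $A$. The composite of $F$ and $A^*$ is stable under $D$ and has finite transcendence degree over $F$.
\end{proof}

\begin{lemma}\label{lem-generic}
Let $L$ be an algebraically closed field of finite transcendence degree over $C$. Let $\partial_1,\ldots,\partial_n$ be derivations of $L$ with common constants $C$, dual to $du_1,\ldots,du_n$ for some $u_i\in L$. Let $y$ be a finite tuple in $K$. Then $L$ can be embedded in $K$ over $C$ so that it is free from $y$ over $C$, the tuple $u$ is differentially independent over $y$, and $D$ kills a form in $\Omega_L$ if and only if every $\partial_i$ does.
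\end{lemma}
\begin{proof}
Choose algebraically closed fields $C_0\subseteq C$ and $L_0\subseteq L$, of finite transcendence degree over $k$, such that $L_0$ contains $u$, is stable under the $\partial_i$, is free from $C$ over $C_0$, and $\gen{L_0}=L$. Let $F\subseteq K$ be the algebraic closure of the differential field generated by $C_0$ and $y$. To the free composite of $F$ and $L_0$ over $C_0$ adjoin indeterminates $u_i^{(m)}$, $m\geq1$. Extend $D$ to the resulting field $F'$ by
\[D|_{L_0}=\sum_iu_i^{(1)}\partial_i,\qquad Du_i^{(m)}=u_i^{(m+1)}.\]
A constant of $F'$ involves no $u_i^{(m)}$, as one sees by looking at the largest $m$. It is then killed by each $\partial_i$, so lies in $F$. Embed $F'$ in $K$ over $F$. By D1, the field $L_0(u_i^{(m)}:i,m)$ is free from $FC$ over $C_0$. All the assertions follow.
\end{proof}

Applied to $A$ and a basis of $\Theta(A)$ as above, the lemma gives an embedding of the structure $A$ in $\mathcal K$. We call it a \emph{generic embedding}.

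\subsection{Existence}

\begin{proposition}\label{prop-strong}
Suppose $\delta_E$ is submodular and $A\leq B$. Then $s=\delta_E(A)$ in adapted coordinates. Equivalently, $\Lambda(B)\cap B\Omega_A=B\Lambda(A)$.
\end{proposition}
\begin{proof}
Let $B'$ be a copy of $B$, free from $B$ over $A^*$, and put $L=BB'$. For $i\leq s$, let $\partial_i$ act on both copies. For $i>s$, let it act on one copy and kill the other, in each of the two ways. This gives $2n-s$ derivations, dual to the differentials of $u_1,\ldots,u_n,u'_{s+1},\ldots,u'_n$. By D1, those acting only on $B'$ have constants $B$. So the whole family has constants $C$.

Embed $L$ in $K$ by Lemma \ref{lem-generic}. Both copies of $B$ keep their structure, and $\delta_E(L)\geq2n-s$. Since $B\cap B'=A^*$, submodularity gives $\delta_E(A^*)\leq s$. As $A\leq B$, we obtain $\delta_E(A)\leq s$.
\end{proof}

\begin{proposition}\label{prop-exist}
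If $\delta_E$ is submodular, then it is strongly adequate.
\end{proposition}
\begin{proof}
Let $A\leq\mathcal K$ and $A\leq B\in\mathfrak C$, and take adapted coordinates. By Proposition \ref{prop-strong}, the derivations $\partial_1,\ldots,\partial_s$ restrict to a basis of $\Theta(A)$, and $u_1,\ldots,u_s$ are $\Lambda$-independent in $K$.

As in Lemma \ref{lem-generic}, descend $C\subseteq A\subseteq B$ to stable fields $C_0\subseteq L_0\subseteq L_1$ of finite transcendence degree over $k$. Arrange that $u_1,\ldots,u_s\in L_0$, and that $L_1$ contains $u$ and finitely many $E$-points whose forms span $\Lambda(B)$. Let $F\subseteq K$ be the algebraic closure of the differential field generated by $L_0$. To the free composite of $F$ and $L_1$ over $L_0$ adjoin indeterminates for the derivatives of the $u_i$ with $i>s$, and put $D|_{L_1}=\sum_i(Du_i)\partial_i$. This agrees with $D$ on $L_0$. Embed the result in $K$ over $F$.

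By Lemma \ref{lem-diffalg}, the whole tuple $u$ is now $\Lambda$-independent. So there are $C$-derivations $\xi_i$ of $K$ which kill $\Lambda(K)$ and are dual to the $du_j$. The chosen points of $L_1$ are $E$-points of $K$, and their forms together with the $du_j$ span $\Omega_{L_1/C_0}$. Hence $\xi_i$ extends $\partial_i|_{L_1}$. By D1, $L_1$ is free from $C$ over $C_0$ inside $K$. Our embedding therefore extends to a field embedding of $B$ over $A$, and $\xi_i|_B=\partial_i$.

The forms of an $E$-point of $K$ lying in $B$ are killed by the $\xi_i$, so it is an $E$-point of $B$. The converse holds because $D|_B=\sum(Du_i)\partial_i$. Thus $B$ is embedded as a structure. It is strong, since it contains a $\Lambda$-independent tuple of length $\delta_E(B)$.
\end{proof}

\subsection{Uniqueness}

The next proposition completes the proof of Theorem \ref{thm-criterion}.

\begin{proposition}
A strongly adequate normalised predimension $\delta$ equals $\delta_E$.
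\end{proposition}
\begin{proof}
Call $A$ \emph{pure} if $\Lambda(A)=0$. Its $E$-points are then the points $a$ with $a^*N=0$, so every field isomorphism over $C$ between pure fields is an isomorphism of structures. Differentially independent tuples generate pure fields. Hence $\delta=\td$ on pure fields. Fields of transcendence degree one are pure, so $\rk_\delta$ defines a pregeometry.

\emph{Step 1: a tuple differentially independent over a finite set is $\delta$-independent over it.}
Embed strongly a pure field $\gen{t,x_1,\ldots,x_n}$ of transcendence degree $n+1$. For $q\in k[t]^n$ the subfields $\gen{x+q}$ are pure and strong. So all the tuples $x+q$ have the same type in $\mathcal K$. By D2 and quantifier elimination in $K$, differentially independent tuples have this type too. They are therefore conjugate to $x$, and so are $\delta$-independent. Finally, all elements differentially transcendental over a finite set are conjugate over it. They cannot all lie in its closure, which has finite rank, so none does.

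\emph{Step 2: if $y$ is $\delta$-independent and $\gen y$ is pure, then $y$ is $\Lambda$-independent.}
Indeed $\gen y$ is strong, so by Step 1 the tuple $y$ is conjugate in $\mathcal K$ to a differentially independent one.

\emph{Step 3: every $\delta$-independent tuple is $\Lambda$-independent.}
Let $(x,b)$ be a shortest counterexample, with $b$ a single element. Then $\Lambda(A)\neq0$ for some $A$. Embed $A$ generically over $(x,b)$. Let $x'$ be its tuple of coordinates, and pick $b'\in A\setminus\gen{x'}$. Let $t$ be differentially transcendental over everything so far, and put
\[v=tb+b',\qquad Y=\gen{x,x',t,v}.\]
The tuple $(x,x',t)$ is $\Lambda$-independent. So $\Lambda(K)\cap K\Omega_Y$ is a line, spanned by a form
\[dv-b\,dt-\sum\beta_i\,dx_i-\sum\beta'_i\,dx'_i.\]
If $Y$ were not pure, this line would be defined over $Y$, giving $b,b'\in Y$. That is impossible, as $x,x',t,b,b'$ are algebraically independent. So $Y$ is pure. By Steps 1 and 2, $v$ lies in the closure of $(x,x',t)$.

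Apply this to two differentially independent choices $t_1,t_2$. Then $b=(v_1-v_2)/(t_1-t_2)$ lies in the closure of $(x,x',t_1,t_2)$. This contradicts Step 1.

Now let $A\in\mathfrak C$. A generic embedding and Step 1 give $\delta(A)\geq\delta_E(A)$. A strong embedding and Step 3 give $\delta(A)\leq\delta_E(A)$.
\end{proof}

\section{Equations of order one}\label{sec-one}

\subsection{Types of equations}\label{sec-types}

An \emph{equation of order one} is a foliation $(X,N)$ with $X$ an irreducible surface and $N$ of rank one. Put $M=k(X)^{\alg}$, and let $\omega\in\Omega_{M/k}$ span $N$.

\begin{definition}
The equation is
\begin{itemize}[leftmargin=0.5cm]
\item \emph{algebraically integrable} if $\omega$ is a multiple of $df$ for some $f\in M$;
\item of \emph{closed type} if $\omega$ is a multiple of a closed form;
\item of \emph{Riccati type} if $M=k(x,y)^{\alg}$ and $\omega$ is a multiple of $dy-(a+by+cy^2)dx$, with $a,b,c\in k(x)^{\alg}$;
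\item of \emph{group type} if $M=k(G)^{\alg}$ for a connected commutative algebraic group $G$ of dimension two, and $\omega$ is a multiple of an invariant form.
\end{itemize}
In the last case let $\ell\subset\fg=\operatorname{Lie}G$ be the kernel of the form, and let $R=\End(G)\otimes\Q$. The equation is \emph{exceptional} if $G$ is a torus or an abelian surface and either
\begin{enumerate}[label=(\roman*)]
\item $R$ is a quaternion algebra, possibly split, over its centre $F_0$, and $\ell$ is an algebraic point of degree at least $3$ on the associated conic $\mathbb P(\fg)$ over $F_0$; or
\item $R$ is commutative of dimension $4$ over $\Q$, and $\ell$ is not stable under $R$.
\end{enumerate}
\end{definition}

For $x\,dy=\lambda y\,dx$ we have $G=\Gm^2$, $R=M_2(\Q)$ and $\ell=(1:\lambda)$. This gives the examples in the introduction.

By Theorem \ref{thm-criterion}, we must decide when $\delta_E$ is submodular. Call an $E$-point $a$ \emph{proper} if $\td a=2$. It then gives a form $\omega_a\neq0$, and we call $K\omega_a$ its \emph{line}. The other $E$-points contribute nothing to $\Lambda$. An algebraically integrable equation has no proper points, so $\delta_E=\td$ is submodular. \emph{From now on the equation is not algebraically integrable.}

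We often \emph{specialise}. Suppose $A_1,A_2$ are free over $A_0$. An identity between functions and forms on $A_1A_2$ lives on a finite cover of a fibre product $X_1\times_{X_0}X_2$. Restricting to a general multisection of $X_2\to X_0$ gives the same identity on $A_1$, with the data from $A_2$ replaced by data from $A_0$. In the same way, the four types do not change when $k$ is replaced by $C$.

We need two classical facts.
\begin{itemize}[leftmargin=1.1cm]
\item[F1] Let $\alpha_1,\ldots,\alpha_m\in\Omega_K$ be killed by the Lie derivative $\mathcal L_D$. If they are linearly independent over $C$, they are so over $K$. Every $\mathcal L_D$-stable line in their $K$-span is spanned by a $C$-linear combination of them. (Normalise one coefficient to $1$ and apply $\mathcal L_D$, as in \cite{Ax}.)
\item[F2] A closed rational $1$-form is the pull-back of an invariant form under a rational map to a commutative algebraic group \cite{FW}.
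\end{itemize}
Note that $\mathcal L_D$ kills every closed form killed by $D$, and that the line of a proper point is $\mathcal L_D$-stable.

\begin{lemma}\label{lem-line}
Let $a$ be a proper point. If $\omega_a\in K\Omega_B$, then $a\in B$. If $f\omega_a$ is closed for some $f\in K^\times$, then the equation is of closed type.
\end{lemma}
\begin{proof}
If $\omega_a\in K\Omega_B$, then $\omega$ vanishes on $\Loc(a/B)$. If this locus were not a point, it would be an algebraic leaf through a generic point of $X$, and the equation would be algebraically integrable. For the second claim, $df\wedge\omega_a=-f\,d\omega_a$ gives $df\in K\Omega_{\gen a}$, so $f\in\gen a$.
\end{proof}

\subsection{Independence of lines}

The following is a form of the Ingleton-Main lemma \cite{IM}.

\begin{lemma}\label{lem-IM}
Let $A_1,A_2,A_3$ be distinct fields of transcendence degree $2$ with $\td(A_1A_2A_3)\geq4$. Then two of them are free over their intersection.
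\end{lemma}
\begin{proof}
We may assume that each pair has composite of transcendence degree $3$. Write $A_2=\gen a$. Then $\Loc(a/A_1A_3)$ is a curve, equal to both $\Loc(a/A_1)$ and $\Loc(a/A_3)$. It is defined over $A_1\cap A_3$ but not over $C$. So $\td(A_1\cap A_3)=1$.
\end{proof}

Barbosa and Pereira \cite{BP}, extending \cite{Cer}, show that a linear dependence between integrable forms forces a transverse affine or projective structure when there are no common first integrals. The first step below is a direct proof of the version we need.

\begin{proposition}\label{prop-indep}
If the equation is neither of closed type nor of Riccati type, then distinct lines of proper points are linearly independent, and $\delta_E$ is submodular.
\end{proposition}
\begin{proof}
Granting independence, $\dim\Lambda(A)$ is the number of lines of proper points in $A$. By Lemma \ref{lem-line}, a line occurring in both $A$ and $B$ occurs in $A\cap B$. Since $\td$ is submodular, so is $\delta_E$.

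Suppose then that $\omega_1+\dots+\omega_n=0$ is a shortest relation. Here $n\geq3$ and $\omega_i\in L\omega_{a_i}$, where $L=\gen{a_1,\ldots,a_n}$. The fields $A_i=\gen{a_i}$ are distinct, since each carries only one line. Let $\Theta$ be the space of $C$-derivations of $L$ killing all $\omega_i$. Its constants are $C$.

\emph{Step 1: a common structure.}
Write $d\omega_i=\eta_i\wedge\omega_i$. Then $\sum_{i<n}(\eta_i-\eta_n)\wedge\omega_i=0$. By Cartan's lemma,
\begin{equation}\label{eq-cartan}
\eta_i-\eta_n=\sum_{j<n}h_{ij}\omega_j .
\end{equation}
So for $\xi\in\Theta$ the value $e_\xi=\eta_i(\xi)$ does not depend on $i$, and $\mathcal L_\xi\omega_i=e_\xi\omega_i$. Also $d\eta_i\wedge\omega_i=0$, whence $\iota_\xi d\eta_i=\kappa_i\omega_i$ for some $\kappa_i$. Applying $\mathcal L_\xi$ to \eqref{eq-cartan} gives
\[\xi h_{ij}+e_\xi h_{ij}=\kappa_n\qquad(i\neq j).\]
If two off-diagonal entries $h_{ij}$ differ, their difference $t$ satisfies $\xi t=-e_\xi t$. If they all equal $h$, then $\eta=\eta_n-h\omega_n$ satisfies $d\omega_i=\eta\wedge\omega_i$ for every $i$. In that case $d\eta=t^2\omega_1\wedge\omega_2$ for some $t\in L$, and $\mathcal L_\xi d\eta=0$ again gives $\xi t=-e_\xi t$. If $t=0$, we have:
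\begin{itemize}
\item[(A)] $d\omega_1=\eta\wedge\omega_1$ and $d\omega_2=\eta\wedge\omega_2$ for a closed form $\eta$.
\end{itemize}

If $t\neq0$, multiply every $\omega_i$ by $t$, so that $\mathcal L_\xi\omega_i=0$ for all $\xi\in\Theta$. Then $d\omega_i$ is a combination of the $\omega_j\wedge\omega_l$ with coefficients in $C$. So $\sum C\omega_i$ is dual to a Lie algebra $\fh$, in which each $\ker\omega_i$ is a subalgebra of codimension one. Let $\mathfrak q_i$ be the quotient of $\fh$ by the largest ideal in $\ker\omega_i$. By Lie's classification (see \cite[\S3]{BP}), $\mathfrak q_i$ is one-dimensional, affine, or $\mathfrak{sl}_2$. The first case is excluded by Lemma \ref{lem-line}.

If all $\mathfrak q_i$ are affine, we can take each $\eta_i\in\fh^*$ closed. The restrictions of the $\omega_i$ to $[\fh,\fh]$ are non-zero eigenvectors of $\fh$, with characters $\eta_i$. They are dependent, so two characters agree, and we have (A) after renumbering.

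Otherwise, say $\mathfrak q_1=\mathfrak{sl}_2$. Restrict the relation to the corresponding simple factor of a Levi subalgebra. The surviving $\omega_i$ are those in $\mathfrak q_1^*$. They are distinct points of the conic of Borel subalgebras, and any three such points are independent. After renumbering we have:
\begin{itemize}
\item[(B)] $\omega_1,\omega_2,\omega_3$ are independent and define Borel subalgebras of one quotient $\mathfrak{sl}_2$.
\end{itemize}

\emph{Step 2: case (A).}
Write $\omega_i=f_i\omega_{a_i}$ and $\theta_i=\eta-df_i/f_i$ for $i=1,2$. Then $\theta_i$ is closed and $d\omega_{a_i}=\theta_i\wedge\omega_{a_i}$. Specialising gives a form in $\Omega_{A_i}$ with the same two properties. The difference is a closed multiple of $\omega_{a_i}$, hence zero. So $\theta_i\in\Omega_{A_i}$.

Let $(A_3,\theta_3)$ be a field-theoretic copy of $(A_1,\theta_1)$ over $A_2$, free from $A_1$ over $A_2$. The three forms $\theta_i$ agree modulo forms $df/f$. Apply Lemma \ref{lem-IM} and specialise. After rescaling $\omega$, we find
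\[d\omega=a\,dx\wedge\omega\qquad\text{with }a\in\gen x.\]
Here $a\,dx\neq0$, as the equation is not of closed type.

We finish with a Picard-Fuchs argument, in the spirit of \cite{CP}. Consider the class of $\omega$ in the de Rham cohomology of affine open parts of the fibres of $x$. If it vanishes, then $\omega=dy+g\,dx$. The displayed equation gives $g+ay\in\gen x$, so the equation is of Riccati type. Otherwise the class spans a rank one subconnection of the Gauss-Manin connection, with connection form $a\,dx$. Such a subconnection is regular. It has finite monodromy, since it embeds either in a permutation system or in the cohomology of the complete fibres, where \cite[Corollaire 4.2.8]{Del} applies. So $a\,dx=df/f$ with $f\in\gen x$, and $\omega/f$ is closed. Both outcomes are excluded.

\emph{Step 3: case (B).}
As $D$ kills three independent forms, $\td(A_1A_2A_3)\geq4$. By Lemma \ref{lem-IM} we may assume that $A_1,A_2$ are free over $A_0=A_1\cap A_2$. After scaling $\omega_2$ by a constant, the structure equations of $\mathfrak{sl}_2$ read
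\[d\omega_1=\eta\wedge\omega_1,\qquad d\omega_2=-\eta\wedge\omega_2,\qquad d\eta=\omega_2\wedge\omega_1.\]
They are preserved on passing to $(f\omega_1,\omega_2/f,\eta+df/f)$, so we may assume $\omega_1\in\Omega_{A_1}$. Choose $\alpha,\beta\in\Omega_{A_1}$ with $d\omega_1=\beta\wedge\omega_1$ and $d\beta=\alpha\wedge\omega_1$. The first and third equations give functions $z,h$ with
\[\eta=\beta+z\omega_1,\qquad \omega_2=dz+\alpha+z\beta+h\omega_1.\]
The second gives $d(h-z^2/2)\wedge\omega_1\in K\Omega^2_{A_1}$, so $h-z^2/2\in A_1$. Hence $\omega_{a_2}$ is a multiple of $dz+\gamma_0+z\gamma_1+z^2\gamma_2$, with $\gamma_j\in\Omega_{A_1}$ and $z\in A_1A_2$. Specialising, we may take $\gamma_j\in\Omega_{A_0}$ and $z\in A_2$. By Lemma \ref{lem-line}, $A_2=\gen{A_0,z}$. So the equation is of Riccati type, a contradiction.
\end{proof}

\subsection{Equations of closed or Riccati type}

Suppose $\delta_E(A)=1$. Take copies $A_1,\ldots,A_n$ of $A$, free over $C$, each with its own derivation. Embed their composite in $K$ by Lemma \ref{lem-generic}, and call it $A^{(n)}$. Then $\Lambda(A^{(n)})$ is the direct sum of the spans of the $\Lambda(A_i)$.

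\begin{lemma}\label{lem-sum}
Suppose that $\Lambda(A)$ contains a closed form $\theta\neq0$, and that for every $n$ each proper point of $A^{(n)}$ lies in one of the $A_i$. Then $\delta_E$ is not submodular.
\end{lemma}
\begin{proof}
By F2, $\theta$ is the pull-back of an invariant form along a point $g\in G(A)$, where $G$ is commutative. Let $u=g_1+\dots+g_n$ be the sum of the copies of $g$. Choose $B\subseteq A^{(n)}$ containing $u$ with $\delta_E(B)$ least. Then $\delta_E(B)\leq\dim G$, and $\theta_1+\dots+\theta_n\in\Omega_B$.

If $\delta_E$ is submodular, Proposition \ref{prop-strong} puts this form in $\Lambda(B)$. So $B$ contains a proper point of every $A_i$. Therefore $\delta_E(B)\geq n$, which is absurd for $n>\dim G$.
\end{proof}

\begin{proposition}\label{prop-closed}
If the equation is of closed type but not of group type, then $\delta_E$ is not submodular.
\end{proposition}
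\begin{proof}
Take $\omega$ closed, and write $\omega=\phi^*\omega_G$ as in F2 with $\dim G$ least. Let $Z\subseteq G$ be the closure of the image of $\phi$. By minimality, $Z-Z$ generates $G$, and $\omega_G$ vanishes on no subgroup of positive dimension. Also $\dim Z=2$, since the equation is not algebraically integrable.

Let $A=\gen a$ with $a$ proper, and let $b$ be a proper point of $A^{(n)}$. By F1, $\omega_b=\sum c_i\omega_{a_i}$ with $c_i\in C$. Let $J\subseteq G^n\times G$ be the smallest subgroup with a coset over $C$ containing $(\phi(a_1),\ldots,\phi(a_n),\phi(b))$. The same linear relation holds between the invariant forms on $J$. So $J\to G^n$ has finite kernel. It is onto because the $a_i$ are free. Hence
\[m\phi(b)=\sum\psi_i\phi(a_i)+\text{const},\qquad \psi_i^*\omega_G=mc_i\,\omega_G,\]
for some $m\geq1$ and endomorphisms $\psi_i$. If $c_i\neq0$, then $\psi_i$ is an isogeny.

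Suppose two coefficients are non-zero, say $c_1$ and $c_2$. As $\td b=2$, we have $\dim(\psi_1Z+\psi_2Z)\leq2$. So $\psi_1Z$ is stable under translation by $\psi_2(Z-Z)$, which generates $G$. Then $\dim G=2$, and the equation is of group type. Thus only one $c_i$ is non-zero, and $b\in A_i$ by Lemma \ref{lem-line}. Now apply Lemma \ref{lem-sum}.
\end{proof}

\begin{proposition}\label{prop-riccati}
If the equation is of Riccati type but not of closed type, then $\delta_E$ is not submodular.
\end{proposition}
\begin{proof}
Let $x\in K\setminus C$, and let $H\subseteq\mathrm{PGL}_2$ be the Galois group of the Riccati equation over $\gen x$. It is connected. After a M\"obius change of $y$, the equation comes from a system $dY=UY\,dx$ with $U\in\fh\otimes\gen x$. If $\dim H\leq1$, the equation is of closed type. So $H$ is the affine group or $\mathrm{PGL}_2$.

Let $Y\in H(K)$ be a solution and put $A=\gen{x,Y}$. Then $\td A=1+\dim H$. The solutions of the Riccati equation are the $Yc$ with $c\in\mathbb P^1(C)$. The components of $Y^{-1}(dY-UY\,dx)$ satisfy the Maurer-Cartan equation and are killed by $\mathcal L_D$. They span a copy of $\fh^*$, in which the line of $(x,Yc)$ is the annihilator of the stabiliser of $c$. So they span $\Lambda(A)$, and $\delta_E(A)=1$.

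By F1, the line of a proper point of $A^{(n)}$ is spanned by some $\alpha=\sum\alpha_i$ with $\alpha_i\in\fh_i^*$. The form $d\alpha=\sum d\alpha_i$ is non-zero and divisible by $\alpha$. Since $d\alpha_i\in\bigwedge^2\fh_i^*$, this forces $\alpha\in\fh_i^*$ for a single $i$. The point therefore lies in $A_i$. If $H$ is affine, then $\fh^*$ contains a non-zero closed form, and Lemma \ref{lem-sum} applies.

Let $H=\mathrm{PGL}_2$, and put $B=A^{(2)}=\gen{x,Y,x',Y'}$ and $\mu=Y'Y^{-1}$. For distinct $c_1,\ldots,c_4\in\mathbb P^1(C)$ set
\[B_1=\gen{x,x',\mu,Yc_1,Yc_2},\qquad B_2=\gen{x,x',\mu,Yc_3,Yc_4}.\]
Each $B_i$ has transcendence degree $7$ and carries four independent lines, so $\delta_E(B_i)\leq3$. Their composite is $B$, and $\delta_E(B)=2$.

The integrable elements of $\mathfrak{sl}_2^*$ are the annihilators of Borel subalgebras. So every line in $B$ is that of some $(x,Yc)$ or $(x',Y'c)$. By Lemma \ref{lem-line}, if $B_1\cap B_2$ had a proper point, it would contain some $Yc$. But three solutions determine $Y$, so $B_1$ contains only $Yc_1,Yc_2$ and $B_2$ only $Yc_3,Yc_4$. Hence $\delta_E(B_1\cap B_2)\geq\td(x,x',\mu)=5$. Since $2+5>3+3$, submodularity fails.
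\end{proof}

\subsection{Equations of group type}

Let $\omega$ be an invariant form on $G$, and let $e$ span $\ell$. By assumption, $\ell$ is tangent to no proper algebraic subgroup. The logarithmic derivative $\dlog:G(K)\to\fg_K$ is onto, with kernel $G(C)$. For $\xi\in K$ choose $a_\xi$ with $\dlog a_\xi=\xi e$, and put
\[\omega_\xi=a_\xi^*\omega,\qquad V(A)=\{\xi\in K:a_\xi\in G(A)\}.\]
By F1, $\dim\Lambda(A)$ is the dimension over $C$ of the span of the $\omega_\xi$ with $\xi\in V(A)$.

Suppose $\sum_{i\leq m}c_i\omega_{\xi_i}=0$ with $c_i\in C$. Let $J\subseteq G^m$ be the smallest subgroup with a coset over $C$ containing $(a_{\xi_i})_i$. Then
\begin{equation}\label{eq-J}
(\xi_ie)_i\in(\operatorname{Lie}J)_K,\qquad\text{and}\qquad \sum c_i\operatorname{pr}_i^*\omega\ \text{ vanishes on }J.
\end{equation}

Assume for a moment that $G$ is isogenous to the product of a torus and an abelian variety. Call a field automorphism $\tau$ of $K$ \emph{good} if there is an $R$-linear, $\tau$-semilinear map $T:\fg_K\to\fg_K$ with $\omega(Te)\neq0$. Since $(\operatorname{Lie}J)_K$ is cut out by $R$-linear equations, it is stable under $T$. So \eqref{eq-J} gives
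\begin{equation}\label{eq-good}
\sum c_i\,\tau(\xi_i)=0\qquad\text{for every good }\tau.
\end{equation}
We combine this with Galois descent. If the $\xi_i$ are linearly independent over a subfield $F$, then the vectors $(\tau\xi_i)_i$ span $K^m$ as $\tau$ runs over any coset $\tau_1\Aut(K/F)$.

\begin{proposition}\label{prop-group}
If the equation is of group type and not exceptional, then $\delta_E$ is submodular.
\end{proposition}
\begin{proof}
Let $\Delta$ be the stabiliser of $\ell$ in $R$. Its action on $\ell$ identifies it with a subfield of $k$. Each $V(A)$ is a $\Delta$-vector space, and $\omega_{r\xi}\in k\omega_\xi$ for $r\in\Delta$. We show that, if the $\xi_i$ above are $\Delta$-independent, then all $c_i$ vanish. It follows that $\dim\Lambda(A)=\dim_\Delta V(A)$. Since $V(A\cap B)=V(A)\cap V(B)$ and $V(AB)\supseteq V(A)+V(B)$, this suffices.

We have $G\neq\Ga^2$. Up to isogeny there are four cases.

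\emph{Case 1: $G=\Ga\times H$, with $H$ equal to $\Gm$ or an elliptic curve.} Here $\Delta=\End(H)\otimes\Q$, so $J\supseteq H^m$. As $\omega|_H\neq0$, all $c_i$ vanish.

\emph{Case 2: $G$ is a non-torsion extension of an elliptic curve by $\Gm$.} As in Case 1, it is enough to show $J\supseteq\Gm^m$. If this fails, some non-zero $(n_i)\in\mathbb Z^m$ kills $J\cap\Gm^m$. The image of $J$ under $\sum n_i\operatorname{pr}_i$ is then an abelian subvariety of $G$, hence zero. So $\sum n_i\xi_i=0$, a contradiction.

\emph{Case 3: $G$ is the universal vector extension of an elliptic curve $H$.} Here $R=\End(H)\otimes\Q$, which we embed in $k$ by its action on $\operatorname{Lie}H$. Let $\lambda:K\to R$ be $R$-linear. After clearing denominators, $(\lambda\xi_i)_i$ defines a homomorphism $r:G\to G^m$. The image of $J$ in $H^m$ contains $r(H)$, and $G$ has no non-trivial vector quotient. Hence $J\supseteq r(G)$, and
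\[\sum c_i(\lambda\xi_i)^*\omega=0\qquad\text{for all }\lambda.\]
If $\Delta=R$, this gives $c_i=0$. Otherwise $R$ is quadratic, $\Delta=\Q$, and $r\mapsto r^*\omega$ induces an isomorphism $R\otimes_\Q C\to\fg_C^*$. So $\sum\xi_i\otimes c_i=0$ in $K\otimes_\Q C$, and again $c_i=0$.

\emph{Case 4: $G$ is the product of a torus and an abelian variety.} We use \eqref{eq-good}.

Suppose $R$ is commutative. It acts on $\fg$ through characters $\phi_1,\phi_2$. If $\ell$ is stable, say with character $\phi_1$, then $\Delta=R$, and every $\tau$ with $\tau\phi_1=\phi_2$ is good. These $\tau$ form a coset of $\Aut(K/\Delta)$. If $\ell$ is not stable, then $\Phi=\{\phi_1,\phi_2\}$ has two elements, and $\tau$ is good whenever $\tau\Phi\cap\Phi\neq\emptyset$. As $\dim_\Q R\leq3$, every $\tau$ is good.

Suppose $R$ is not commutative. Then $R\otimes_{F_0}k=\End(\fg)$, and $\tau\in\Aut(K/F_0)$ is good whenever it moves the point $\ell$ of the conic. This point is not $F_0$-rational, since $\ell$ is tangent to no proper subgroup. If its field of definition $F$ is quadratic, then $\Delta$ is the kernel of an $F_0$-linear map from $R$ to a one-dimensional $F$-space. So $\Delta=F$, and a coset of $\Aut(K/\Delta)$ is good. If $\ell$ is transcendental, choose $\tau_1,\ldots,\tau_m\in\Aut(K/F_0)$ making $(\tau_j\xi_i)$ invertible. Since $\ell$ has infinitely many conjugates, some $\rho$ makes every $\rho\tau_j$ good. In each subcase all $c_i$ vanish.
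\end{proof}

\begin{proposition}\label{prop-exc}
If the equation is exceptional, then $\delta_E$ is not submodular.
\end{proposition}
\begin{proof}
In case (ii) put $F_0=\Q$. Let $\mathfrak a\subset R\otimes_{F_0}k$ be the annihilator of $e$, let $F$ be its field of definition over $F_0$, and put $n=[F:F_0]$. In case (i), $F$ is the field of definition of $\ell$. In case (ii), $R$ is a quartic CM field with primitive CM type $\Phi$, or a product of two distinct imaginary quadratic fields. The conjugates of $\Phi$ are then all four CM types, so $n=4$, and $\tau$ is good unless $\tau\Phi=\overline\Phi$. In both cases $n\geq3$, and $\tau\in\Aut(K/F_0)$ is good unless it restricts to one particular embedding $\tau_0$ of $F$.

Take differentially independent $t_1,t_2,t_3$. Put $V=\sum Ft_j$, and let $L\subseteq\fg_K$ be the $R$-module generated by $Ve$. Over $F_0$ we have $\dim V=3n$ and $\dim L=6n$. For a submodule $L'\subseteq L$, let $B(L')$ be the field generated by the $g\in G(K)$ with $\dlog g\in L'$. Put $B=B(L)$. A simple $R$-module of dimension $2q$ corresponds to a simple factor of $G$ of dimension $q$. Therefore $\td B(L')\leq\frac12\dim L'$.

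Write $V\otimes_{F_0}C=\bigoplus V_\tau$, with one $3$-dimensional summand for each embedding $\tau$ of $F$ over $F_0$. By \eqref{eq-good}, the kernel of $\xi\otimes c\mapsto c\,\omega_\xi$ lies in $V_{\tau_0}$. So $\dim\Lambda(B)\geq3n-3$. Also $\delta_E(B)\geq\dtd B\geq3$ and $\td B\leq3n$. All these are therefore equalities. Taking complements, $\td B(L')=\frac12\dim L'$ for every $L'$.

If $\xi\in V(B)$, then $\omega_\xi$ is a combination of forms coming from $V$. Applying \eqref{eq-good} on a good coset of $\Aut(K/F)$ shows that $\xi\in V$. The formula for transcendence degrees now gives
\[V(B(L'))=\{\xi\in V:\xi e\in L'\}.\]

We claim that there are $R$-linear maps $\chi_1,\chi_2:L\to R$ such that each has rank $2$ on $V_{\tau_0}e$, and $(\chi_1,\chi_2)$ maps $Ve$ onto $R^2$. Both conditions are Zariski open, so it is enough to satisfy each separately over $C$. There the restriction of $\chi_i$ to $V_\tau e$ is an arbitrary linear map into the plane $I_\tau\subset R_C$ annihilated by $\tau\mathfrak a$. The first condition can thus be met. For the second, note that three of these planes, say $I_1,I_2,I_3$, are distinct and satisfy $I_1\oplus I_2=R_C$. Choose lines $J_i\subset I_i$ such that $I_3$ lies in neither $J_1+I_2$ nor $I_1+J_2$. Map $V_1e$ onto $J_1\times I_1$ and $V_2e$ onto $I_2\times J_2$. The sum of the images has a $2$-dimensional complement in $I_3\times I_3$, which $V_3e$ can cover. This proves the claim.

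Put $B_i=B(\ker\chi_i)$ and $B_0=B(\ker\chi_1\cap\ker\chi_2)$. For $i=1,2$ we have $\td B_i=3n-2$ and $\dim\Lambda(B_i)\geq(3n-4)-1$. So $\delta_E(B_i)\leq3$. Next, $\td B_0=3n-4$ and $\dim\Lambda(B_0)\leq3n-8$, so $\delta_E(B_0)\geq4$. Finally $B_1B_2=B$, and comparing transcendence degrees gives $B_1\cap B_2=B_0$. Since $3+4>3+3$, submodularity fails.
\end{proof}

Theorem \ref{thm-order-one} follows from Theorem \ref{thm-criterion} and Propositions \ref{prop-indep} and \ref{prop-closed}--\ref{prop-exc}.

\section{Period maps}\label{sec-period}

When derivatives are omitted, the solution set is a projection of the set of $E$-points of a foliation. Theorem \ref{thm-criterion} then does not apply, and we argue directly.

\subsection{Background on period varieties}

We refer to \cite[\S\S2--5]{GK} for Mumford-Tate domains and their quotients. Let $\mathcal D$ be a Mumford-Tate domain of graded-polarised mixed Hodge structures, with generic Mumford-Tate group $G$. Put $H=G^{\mathrm{der}}$, and let $\Gamma\subset H(\Q)$ be a neat arithmetic subgroup preserving $\mathcal D$. Consider an admissible variation on a smooth irreducible variety, with generic Mumford-Tate group $G$ and period map to $\Gamma\backslash\mathcal D$. The closure $S$ of the image is a quasi-projective variety \cite{BBT}. We call it a \emph{period variety}.

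A \emph{morphism} $f:S\to T$ is a map induced by a morphism of Hodge data. It is \emph{full} if it is onto on groups, and $\ker f$ denotes its kernel in $\fh=\operatorname{Lie}H$. An \emph{ideal} is the Lie algebra $\fn$ of a connected normal $\Q$-subgroup of $G$ contained in $H$. Dividing by this subgroup gives a full morphism $S\to S/\fn$ of period varieties, written $y\mapsto y\bmod\fn$.

Fix $r\geq0$. For $x\in\mathcal D$, let $F^r_xH$ be the connected subgroup whose Lie algebra is the $r$-th step of the Hodge filtration on $\fh_{\mathbb C}$. Let $P_S\to W_S\to S$ be the restrictions to $S$ of
\[\Gamma\backslash\bigl(\mathcal D\times H(\mathbb C)\bigr)\longrightarrow\Gamma\backslash\{(x,\,F^r_xH\cdot h):x\in\mathcal D,\ h\in H(\mathbb C)\}.\]
The group $H$ acts on both on the right. The torsor $P_S$ is flat; let $\varpi$ be its $\fh$-valued connection form. For $r=0$ we have $W_S=S\times\check{\mathcal D}$, and for large $r$ we have $W_S=P_S$.

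These bundles are functorial, and they are algebraic over smooth locally closed pieces of $S$. If $S$ is singular, we regard them, and the maps between them, as constructible. This is harmless, as we use only points with values in fields.

The \emph{weight} of an ideal is $\wt\fn=\dim\fn_{\mathbb C}/F^r\fn_{\mathbb C}$. Ideals are sub-Hodge structures, and morphisms of mixed Hodge structures are strict. This has three consequences.
\begin{itemize}[leftmargin=1.1cm]
\item[H1] If $f$ is full, then $\wt\fn=\wt f(\fn)+\wt(\fn\cap\ker f)$. Hence $\wt(\fm+\fn)+\wt(\fm\cap\fn)=\wt\fm+\wt\fn$.
\item[H2] If $f_1,f_2$ are morphisms from $S$ with $\ker f_1\cap\ker f_2=0$, then $(f_1,f_2)$ has finite fibres on $S$, on $W_S$ and on $P_S$.
\item[H3] Let $f:S\to T$ be full with kernel $\fn$. Let $w\in W_S$, and let $\bar p\in P_T$ lie over $f(w)$. The points of $P_S$ over both $w$ and $\bar p$ form a non-empty variety of pure dimension $\dim\fn-\wt\fn$.
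\end{itemize}
Moreover, a non-zero ideal has positive weight. Indeed, an ideal contained in $F^0$ is of type $(0,0)$. It is then central and meets the unipotent radical trivially. So it embeds in the centre of the semisimple quotient of $\fh$, and is zero.

\begin{definition}
Let $\mathcal S$ be a countable family of period varieties. Choose $k\subset\mathbb C$ so that these varieties, their bundles, their morphisms and their special subvarieties are all defined over $k$. A point is \emph{Hodge generic} if it lies on no proper special subvariety. The family is \emph{closed} if:
\begin{enumerate}
\item it contains $S/\fn$ whenever it contains $S$;
\item for all $S_1,S_2\in\mathcal S$ and all points $y_i\in S_i$ over an algebraically closed extension of $k$, there are $S\in\mathcal S$, morphisms $f_i:S\to S_i$ with $\ker f_1\cap\ker f_2=0$, and a Hodge generic $y\in S$ with $f_i(y)=y_i$.
\end{enumerate}
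\end{definition}

The connected mixed Shimura varieties form a closed family: in (2), use the smallest special subvariety containing $(y_1,y_2)$. Every period variety lies in a closed family. To build one, add all quotients. For each irreducible $k$-subvariety of a product of two members, add the period variety of a finite cover of its smooth locus, taken for its generic Mumford-Tate group. Then enlarge $k$, and repeat countably often.

From now on we fix a closed family $\mathcal S$. Note that a morphism whose image contains a Hodge generic point is full, and that full morphisms preserve Hodge genericity.

Let $w$ be a point of $S$, $W_S$ or $P_S$, and let $F\supseteq k$ be an algebraically closed subfield. By H2 there is a least ideal $\fn(w/F)$ modulo which $w$ is $F$-rational, and
\begin{equation}\label{eq-push}
\fn(f(w)/F)=f(\fn(w/F))\qquad\text{for full }f.
\end{equation}
A point of $W_S$ or $P_S$ is called \emph{generic} if its image in $S$ is Hodge generic.

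\subsection{Ax-Schanuel}

We use the following theorem of Bakker and Tsimerman \cite[Theorem 1.3]{BT}; see also \cite[Theorem A]{BCFN} and \cite{Chiu}. Let $V\subseteq P_S$ be an irreducible subvariety. Let $U$ be a component of its intersection with a horizontal leaf, and suppose $U$ is Zariski dense in $V$. Then
\begin{equation}\label{eq-BT}
\dim V\geq\dim N+\dim U,
\end{equation}
where $N$ is the connected algebraic monodromy group of the image of $V$ in $S$.

\begin{proposition}\label{prop-AS}
Let $L\supseteq k$ be a countable algebraically closed field, and let $p\in P_S(L)$ be generic, with image $w\in W_S$. Let $\Theta$ be a set of $k$-derivations $\xi$ of $L$ with $\varpi(\xi p)=0$. Let $L_0$ be their field of constants, and let $e$ be the rank of the vectors $\xi p$. Then
\[\td(w/L_0)\geq\wt\fn(w/L_0)+e.\]
\end{proposition}
\begin{proof}
Let $y\in S$ be the image of $p$, and put $\fn=\fn(y/L_0)$. A horizontal point over a constant point is constant, so $\fn=\fn(w/L_0)=\fn(p/L_0)$. Embed $L_0$ in $\mathbb C$ over $k$. By Andr\'e's normality theorem \cite[\S5]{And} and the theorem of the fixed part, $\fn$ is the Lie algebra of the monodromy group of $\Loc(y/L_0)$.

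On $V=\Loc(p/L_0)$, the kernel of $\varpi$ is a foliation of dimension at least $e$. It has no non-constant rational first integral, since such a function would be killed by $\Theta$. So it has a Zariski dense leaf \cite{Bon}. Now \eqref{eq-BT} gives $\td(p/L_0)\geq\dim\fn+e$. Finally $\td(p/L_0(w))\leq\dim\fn-\wt\fn$ by H3.
\end{proof}

\subsection{The basic theory and the predimension}

Let $R_S\subseteq W_S(K)$ be the image of the set of horizontal points $\{p:\varpi(Dp)=0\}$. Let $\mathcal K$ be the reduct with the predicates $R_S$, $S\in\mathcal S$. For a generic point $w$ put $\wt(w)=\wt\fn(w/C)$.

\begin{definition}
The theory $T^0$ has the following axioms.
\begin{itemize}[leftmargin=1.1cm]
\item[A1] The structure is an algebraically closed field, and $C\supseteq k$ is an algebraically closed subfield.
\item[A2] $W_S(C)\subseteq R_S$, and each non-empty fibre of $R_S\to S$ is one $H(C)$-orbit.
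\item[A3] $f(R_S)\subseteq R_T$ for every morphism $f:S\to T$.
\item[A4] If $\ker f_1\cap\ker f_2=0$, and both $f_1(y)$ and $f_2(y)$ lift to $R$-points, then so does $y$.
\item[A5] Let $f:S\to T$ be full and $\fn\cap\ker f=0$. If $f(w)\in R_T$ and $w\bmod\fn$ is constant, then $w\in R_S$.
\item[AS] Every non-constant generic $R$-point $w$ satisfies $\td(w/C)>\wt(w)$.
\end{itemize}
\end{definition}

\begin{lemma}
The reduct $\mathcal K$ satisfies these axioms. Moreover, \emph{AS} follows from universal sentences true in $\mathcal K$.
\end{lemma}
\begin{proof}
The horizontal points over any $y\in S(K)$ form one $H(C)$-orbit. This gives A2--A4. Proposition \ref{prop-AS} gives AS.

For A5, choose a horizontal $\bar p$ over $f(w)$. Then $\bar p\bmod f(\fn)$ is constant. Let $\Xi\subseteq P_S$ be the variety of points over $w$ and $\bar p$. Let $\Xi'\subseteq P_{S/\fn}$ be the variety of points over $w\bmod\fn$ and $\bar p\bmod f(\fn)$. By H1 and H3 they have the same pure dimension, and by H2 the map $\Xi\to\Xi'$ has finite fibres. As $\Xi'$ is defined over $C$, some $p\in\Xi$ has constant image. Then $\varpi(Dp)$ lies in both $\fn_K$ and $(\ker f)_K$, so it vanishes.

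Finally, let $w$ violate AS in some structure. Choose $c\subseteq C$ with $w$ free from $C$ over $k(c)$. Consider the quantifier-free type which prescribes the locus of $(w,c)$ over $k$, and says that $w\in R_S$, that $c\subseteq C$, and that $w\bmod\fm$ is non-constant for each $\fm\subsetneq\fn(w/C)$. Every realisation violates AS. By saturation, a finite part of this type has no solution in $\mathcal K$.
\end{proof}

As a first-order scheme, AS means these universal sentences. By H2, an algebraically closed subfield of a model which contains $C$ is again a model.

Let $A$ be a model of finite transcendence degree. A \emph{basis} of $A$ is a generic $R$-point of $A$ of greatest weight; it exists by AS. Let $\sigma(A)$ be that weight, and put
\[\delta(A)=\td A-\sigma(A).\]
The Ax-Schanuel inequality says that $\delta(A)\geq0$, with equality only for $A=C$.

Say that $w\in R_S$ \emph{dominates} $w'\in R_T$ if $f(w)$ and $w'$ lie over the same point of $T$ for some morphism $f$. They then differ by a constant group element. By A4 and the closedness of $\mathcal S$, any two $R$-points are dominated by a generic one. If $w$ and $w'$ are both generic, then \eqref{eq-push} and H1 give
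\begin{equation}\label{eq-wt}
\wt(w)=\wt(w')+\wt(\fn(w/C)\cap\ker f).
\end{equation}

\begin{lemma}\label{lem-basis}
\begin{enumerate}[label=\emph{(\alph*)},leftmargin=0.9cm]
\item If a generic $R$-point $w$ in an extension of $A$ dominates a basis of $A$, then $\sigma(A)=\wt(w)-\wt\fn(w/A)$.
\item The function $\delta$ is submodular.
\item A field isomorphism $g:B\to B'$ over $C$ which takes a basis to a basis is an isomorphism of structures.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The right-hand side is the weight of $w\bmod\fn(w/A)$, which is a generic $R$-point of $A$. It is at least $\sigma(A)$ by \eqref{eq-wt}, since $\fn(w/A)\subseteq\fn(w/C)\cap\ker f$.

(b) Let a generic $R$-point $w$ of $AB$ dominate bases of $A$ and $B$. Its image modulo $\fn(w/A)+\fn(w/B)$ lies in $A\cap B$. By (a) and H1,
\[\sigma(A\cap B)\geq\sigma(A)+\sigma(B)-\wt(w)\geq\sigma(A)+\sigma(B)-\sigma(AB).\]

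(c) Let $w$ be the given basis of $B$, and let $v$ be any $R$-point of $B$. Choose a generic $R$-point $w_1$ of $B$ which dominates $v$, and dominates $w$ through $f$. By \eqref{eq-wt} and maximality, $\fn(w_1/C)\cap\ker f=0$. So $g(w_1)$ is an $R$-point by A5, and $g(v)$ is one by A2 and A3. The same applies to $g^{-1}$.
\end{proof}

\subsection{Existential closedness}

Let $V\subseteq W_S$ be a constructible set lying over one point $\bar w\in W_{S/\fn}$. Call $V$ \emph{transverse} if the following holds for every $\bar p\in P_{S/\fn}$ over $\bar w$: the set of points of $P_S$ over both $V$ and $\bar p$ contains an irreducible variety on which $\varpi$ has generic rank $\dim\fn$. This condition is definable in families in the language of fields. So the following are first-order.
\begin{itemize}[leftmargin=1.1cm]
\item[EC] If $V$ is transverse and $\bar w\in R_{S/\fn}$, then $V$ meets $R_S$.
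\item[NT] There is a non-constant element.
\end{itemize}
Put $T=T^0+\mathrm{EC}+\mathrm{NT}$.

\begin{lemma}
The reduct $\mathcal K$ is a model of $T$.
\end{lemma}
\begin{proof}
Take $\bar p$ horizontal, and let $p$ be a generic point over $K$ of a variety witnessing transversality. Extend $D$ to $K(p)$ in any way. Then $\varpi(Dp)\in\fn\otimes K(p)$. By transversality, we can subtract a derivation over $K$ to make $p$ horizontal. Since $K$ is differentially closed, such a point exists in $K$.
\end{proof}

Let $F\supseteq k$ be a countable algebraically closed field. A generic point $w\in W_S$ is \emph{broad over $(F,\fn)$} if $w\bmod\fn$ is $F$-rational and
\[\td(w\bmod\fm\,/F)\geq\wt\fn-\wt\fm\qquad\text{for every ideal }\fm\subseteq\fn.\]
The dimension count in the next proof is that of \cite[\S3.2]{AEK}.

\begin{lemma}\label{lem-broad}
Let $w$ be broad over $(F,\fn)$.
\begin{enumerate}[label=\emph{(\alph*)},leftmargin=0.9cm]
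\item Every dense open subset of $\Loc(w/F)$ defined over $F$ and lying over $w\bmod\fn$ is transverse.
\item If $w\in R_S(K)$ and $F\subseteq C$, then $\dtd w\leq\td(w/F)-\wt\fn$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $p\in P_S$ be any point over $w$, and put $L=F(p)^{\alg}$. Let $\Theta$ be the space of $F$-derivations $\xi$ of $L$ with $\varpi(\xi p)=0$. Let $e$ be its dimension and $L_0$ its field of constants, and put $\fm=\fn(w/L_0)\subseteq\fn$. Proposition \ref{prop-AS} and broadness give
\begin{equation}\label{eq-count}
\td(w/F)\geq\td(w/L_0)+\td(w\bmod\fm\,/F)\geq e+\wt\fn.
\end{equation}

(a) It suffices to consider $F$-rational points $\bar p$. By H3, we can choose $p$ over $w$ and $\bar p$ with $\td(p/F)=\td(w/F)+\dim\fn-\wt\fn$. The generic rank of $\varpi$ on $\Loc(p/F)$ is $\td(p/F)-e$. By \eqref{eq-count} this is at least $\dim\fn$, which is the largest possible value.

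(b) Take $p$ horizontal in $K$. Choose $u_1,\ldots,u_e\in L$ whose differentials, together with the components of $p^*\varpi$, span $\Omega_{L/F}$. Then $DL\subseteq\sum L\,Du_i$. So $L$ is differentially algebraic over $F(u)$, and $\dtd w\leq e$.
\end{proof}

\begin{remark}\label{rem-EC}
Hodge genericity is needed in (a). The scheme EC$'$ of \cite[\S5.2]{Asl}, asserted in \cite[Theorem 1.2]{AEK}, asks for a solution on every broad variety, and is too strong as stated. Use coordinates $(x_i,y_i,y_i',y_i'')$, $i=1,2,3$, for $(z,j,j',j'')$. Put $q=y_1''(y_2')^2-y_2''(y_1')^2$, fix $t\notin C$, and consider
\[y_1=y_2,\qquad (x_1-t)q+2y_1'(y_2')^2=0,\qquad x_3\,q\,y_1'y_2'\,y_1(y_1-1728)=1.\]
This variety is irreducible. Its projection to any $m$ of the three blocks has dimension at least $3m$, so it is broad in the sense of those papers. At a solution with $x_1$ constant, the first two blocks are constant, forcing $t\in C$. At any other solution $x_2=g(x_1)$ for a constant M\"obius map $g$. The second equation then says $t=x_1+2g'(x_1)/g''(x_1)$, which is the pole of $g$ and so is constant. Hence there is no solution. The theorem for free varieties in \cite[\S3.2]{AEK} is unaffected.
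\end{remark}

\subsection{The complete theory}

Here richness of a model refers to the class of all models of $T^0$ of finite transcendence degree with the same constants. The last part of the next proof adapts the passage from SEC to GSEC in \cite[\S4.6]{Asl}.

\begin{proposition}\label{prop-rich}
An $\aleph_0$-saturated model $U$ of $T$ on which $\rk_\delta$ is unbounded is rich.
\end{proposition}
\begin{proof}
Let $A\leq U$ and $A\leq B$. We use induction on $\delta(B)-\delta(A)$. If it is positive, choose $u\in B$ and $u'\in U$ of rank $1$ over $A$. Then $\gen{A,u}\leq B$ and $\gen{A,u'}\leq U$. Both fields have predimension $\delta(A)+1$, so a basis of $A$ is a basis of each. They are isomorphic over $A$ by Lemma \ref{lem-basis}(c). We may therefore assume $\delta(B)=\delta(A)$.

Let $w$ be a basis of $B$ dominating a basis of $A$. Put $\fn_0=\fn(w/C)$ and $\fn=\fn(w/A)$. By Lemma \ref{lem-basis}(a),
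\[\sigma(A)=\wt\fn_0-\wt\fn,\qquad \td(B/A)=\wt\fn.\]
For $\fm\subseteq\fn$, the point $w\bmod\fm$ has weight $\wt\fn_0-\wt\fm$. As $A\leq B$, it follows that $\td(w\bmod\fm\,/A)\geq\wt\fn-\wt\fm$. In particular $B=\gen{A,w}$.

Write $A=\gen a$. Choose an algebraically closed $C_0\subseteq C$, of finite transcendence degree over $k$, with $(a,w)$ free from $C$ over $C_0$. Put $F=C_0(a)^{\alg}$. Then $w$ is free from $A$ over $F$, so it is broad over $(F,\fn)$ and $\td(w/F)=\wt\fn$. By Lemma \ref{lem-broad}(a), EC and saturation, there is an $R$-point $w'$ in $U$ with the same locus as $w$ over $F$.

Put $\fn_1=\fn(w'/C)$ and $\fm=\fn_1\cap\fn$. The points $w$ and $w'$ agree modulo $\fn$, so $\fn_1+\fn=\fn_0$ by \eqref{eq-push}. Hence $\wt(w')=\sigma(A)+\wt\fm$. As $A\leq U$, we get
\begin{equation}\label{eq-lower}
\td(w'/A)\geq\wt\fm.
\end{equation}

Suppose $\fn_1\neq\fn_0$. Let $v,v'$ be the images of $w,w'$ modulo $\fn_1$. The point $v'$ is constant, so it is free from $F$ over $C_0$. The same then holds for $v$. Applying AS in $B$ gives
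\[\td(v/F)\geq\td(v/C)>\wt\fn_0-\wt\fn_1=\wt\fn-\wt\fm.\]
Therefore $\td(w'/A)\leq\td(w'/F(v'))=\wt\fn-\td(v/F)<\wt\fm$. This contradicts \eqref{eq-lower}.

So $\fn_1=\fn_0$ and $\fm=\fn$. By \eqref{eq-lower}, $w'$ has the same locus as $w$ over $A$. The field $B'=\gen{A,w'}$ satisfies
\[\delta(A)\leq\delta(B')\leq\td B'-\wt(w')=\delta(A).\]
Hence $B'\leq U$, and $w'$ is a basis of $B'$. By Lemma \ref{lem-basis}(c), $B'$ is isomorphic to $B$ over $A$.
\end{proof}

It remains to prove that the rank is unbounded. In \cite{Asl} this rests on weak Zilber-Pink theorems. We use Kolchin density instead.

\begin{lemma}\label{lem-formula}
Let $x$ be an $n$-tuple in a model of $T^0$ with $\rk_\delta(x)<n$. Then there are an existential formula $\varphi$ true of $x$, and a non-zero differential polynomial over $k$ vanishing on $\varphi(K)$.
\end{lemma}
\begin{proof}
There is a generic $R$-point $w$ with $\td(x,w)-\wt(w)<n$. Choose $c\subseteq C$ with $(x,w)$ free from $C$ over $k(c)$. By AS, $w$ is broad over $(k(c)^{\alg},\fn(w/C))$.

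Suppose $(x',w',c')$ in $K$ has the same locus over $k$ as $(x,w,c)$, with $w'$ an $R$-point and $c'$ constant. Broadness depends only on this locus. So Lemma \ref{lem-broad}(b) gives
\[\dtd x'\leq\dtd w'+\td(x'/k(c',w'))\leq\td(x,w)-\wt(w)<n.\]
The lemma follows by compactness.
\end{proof}

\begin{proposition}
Every $\aleph_0$-saturated model of $T$ is rich.
\end{proposition}
\begin{proof}
By Lemma \ref{lem-formula}, differentially independent tuples of $K$ are $\delta$-independent. So $\mathcal K$ is rich, by Proposition \ref{prop-rich}. A countable model of $T^0$ with constants $C$ is the union of a strong chain of models of finite transcendence degree. It therefore embeds in $\mathcal K$.

Let $U\models T$ be $\aleph_0$-saturated, and suppose every $n$-tuple in $U$ has rank less than $n$. By saturation, finitely many of the formulas from Lemma \ref{lem-formula} cover $U^n$. Take a countable $U_0\preceq U$ whose constants have infinite transcendence degree over $k$, and embed it in $\mathcal K$. Embeddings preserve existential formulas, so a non-zero differential polynomial vanishes on $U_0^n$. By NT, $U_0$ contains $k[t]$ for some non-constant $t$. This contradicts D2. Now Proposition \ref{prop-rich} applies.
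\end{proof}

We can now state Theorem \ref{thm-period} in its precise form.

\begin{theorem}
The class $\mathfrak C$ consists of the models of $T^0$ of finite transcendence degree with constants $C$. The predimension $\delta=\td-\sigma$ is strongly adequate, and $T$ is the complete theory of $\mathcal K$.
\end{theorem}
\begin{proof}
The first two assertions follow from the richness of $\mathcal K$. Any two completions of $T$ have $\aleph_0$-saturated models whose constant fields have cardinality $2^{\aleph_0}$. Identify these fields over $k$. Both models are rich, so the isomorphisms over the constants between their strong substructures of finite transcendence degree form a non-empty back-and-forth system. Hence the two completions coincide.
\end{proof}

\end{document}
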